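\documentclass[11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\title{Monotonous subsequences of invariant random permutations:\\ a proof without merging cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\citet{K18} showed that the longest monotonous subsequences of a conjugation invariant random permutation with $o(n^{1/6})$ cycles have Tracy-Widom fluctuations. The known proofs merge the cycles by a Markov operator and pass through the uniform law on $n$-cycles. We give a proof that needs neither. It rests on a deterministic remark: any two permutations with few cycles are almost conjugate. The argument also gives the convergence of the Robinson--Schensted shape to the Airy ensemble and to the Vershik-Kerov-Logan-Shepp curve. As a complement, we show that $o(n^{1/3})$ cycles may be allowed if only $o(n^{1/6})$ of them are fixed points.
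\end{abstract}

\section{Introduction and statement of results}
\subsection{Monotonous subsequences}

Let $\sigma$ belong to the group $\Sn$ of permutations of $\{1,\dots,n\}$. We call a set of positions \emph{increasing} (resp.\ \emph{decreasing}) for $\sigma$ if the restriction of $\sigma$ to it is an increasing (resp.\ decreasing) map, and we write $\ell(\sigma)$ (resp.\ $\underline{\ell}(\sigma)$) for the largest size of such a set. We write $\#(\sigma)$ for the number of cycles of $\sigma$, fixed points included. For instance,
\[
\sigma=\begin{pmatrix}1&2&3&4&5&6\\ 2&3&1&5&6&4\end{pmatrix}=(1,2,3)(4,5,6)
\]
has $\ell(\sigma)=4$, $\underline{\ell}(\sigma)=2$ and $\#(\sigma)=2$.

Throughout the paper, $\sigma_n$ is a random element of $\Sn$ and $\pi_n$ is a uniform one. By the works of \citet{LS77} and \citet{VK77}, $\ell(\pi_n)$ grows like $2\sqrt n$. Its fluctuations are described by the next result.

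\begin{theorem}\label{bdj}\citep*{BDJ99}
For every $s\in\mathbb{R}$,
\[
\lim_{n\to\infty}\PP\left(\frac{\ell(\pi_n)-2\sqrt n}{n^{1/6}}\leq s\right)=F_2(s),
\]
where $F_2$ is the (continuous) distribution function of the GUE Tracy-Widom law.
\end{theorem}

Our purpose is to give a simpler proof of the following universality theorem.

\begin{theorem}\label{main}\citep[Theorem 1.2]{K18}
Suppose that
\begin{itemize}
\item for every $n$ and every $\rho\in\Sn$,
\begin{equation}\tag{H1}\label{h1}
\rho\sigma_n\rho^{-1}\text{ has the same law as }\sigma_n;
\end{equation}
\item for every $\varepsilon>0$,
\begin{equation}\tag{H2}\label{h2}
\lim_{n\to\infty}\PP\left(\#(\sigma_n)>\varepsilon n^{1/6}\right)=0.
\end{equation}
\end{itemize}
Then, for every $s\in\mathbb{R}$,
\begin{equation}\tag{TW}\label{TW}
\lim_{n\to\infty}\PP\left(\frac{\ell(\sigma_n)-2\sqrt n}{n^{1/6}}\leq s\right)
=\lim_{n\to\infty}\PP\left(\frac{\underline{\ell}(\sigma_n)-2\sqrt n}{n^{1/6}}\leq s\right)=F_2(s).
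\end{equation}
\end{theorem}

The whole proof is in Subsection~\ref{proofmain}, and Theorem~\ref{bdj} is the only result quoted there. The idea is to write two permutations $\sigma$ and $\tau$ in cycle notation and to put the letters of $\sigma$ inside the parentheses of $\tau$. This produces a conjugate of $\tau$ that differs from $\sigma$ in at most $\#(\sigma)+\#(\tau)$ places. Hence $\ell$ has nearly the same distribution on all conjugacy classes with few cycles, and it does not matter how these classes are weighted.

\subsection{The Robinson--Schensted shape}

Let $\lambda(\sigma)=(\lambda_i(\sigma))_{i\geq1}$ be the Young diagram attached to $\sigma$ by the Robinson--Schensted correspondence, and let $\lambda'(\sigma)$ be its transpose. We use these diagrams only through the theorem of \citet{G74}: the number
\[
G_k(\sigma):=\lambda_1(\sigma)+\dots+\lambda_k(\sigma)
\]
is the largest size of a union of $k$ increasing sets of $\sigma$, and the same holds for $\lambda'$ with decreasing sets. In particular $\lambda_1=\ell$ and $\lambda'_1=\underline{\ell}$.

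Let $F_{2,k}$ be the joint distribution function of the $k$ largest points of the Airy ensemble, listed in decreasing order. It is continuous. \citet*{BOO00} and \citet{J01} proved that, when $\sigma_n=\pi_n$, for all $k\geq1$ and $s_1,\dots,s_k\in\mathbb{R}$,
\begin{equation}\tag{Ai}\label{Ai}
\lim_{n\to\infty}\PP\left(\forall i\leq k,\ \frac{\lambda_i(\sigma_n)-2\sqrt n}{n^{1/6}}\leq s_i\right)=F_{2,k}(s_1,\dots,s_k).
\end{equation}

\begin{theorem}\label{airy}\citep[Theorem 1.6]{K18}
Under \eqref{h1} and \eqref{h2}, the convergence \eqref{Ai} holds for $\lambda(\sigma_n)$ and for $\lambda'(\sigma_n)$.
\end{theorem}

We turn to the global shape. For $r\in\mathbb{Z}$, let $q_r(\lambda)$ be the number of boxes $(i,j)$ of a diagram $\lambda$ with $i-j=r$. The profile $L_\lambda$ of the rotated diagram is the piecewise affine interpolation of the values
\[
L_\lambda\left(r/\sqrt2\right)=|r|/\sqrt2+\sqrt2\,q_r(\lambda),\qquad r\in\mathbb{Z}.
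\]
Put $\Omega(s)=\frac2\pi(s\arcsin s+\sqrt{1-s^2})$ for $|s|<1$ and $\Omega(s)=|s|$ otherwise. For $\sigma\in\Sn$, let
\[
\Delta(\sigma):=\sup_{s\in\mathbb{R}}\left|\frac{1}{\sqrt{2n}}L_{\lambda(\sigma)}\left(s\sqrt{2n}\right)-\Omega(s)\right|.
\]
The limit shape theorem, in the form given by \citet{VK85}, says that $\Delta(\pi_n)\to0$ in probability.

\begin{theorem}\label{shape}\citep[Theorem 1.8]{K18}
If \eqref{h1} holds and $\#(\sigma_n)/n\to0$ in probability, then $\Delta(\sigma_n)\to0$ in probability.
\end{theorem}

Both theorems are recovered in Subsection~\ref{proofrs} by the method used for Theorem~\ref{main}. The results of \citet{K18} on descents rely on a separate argument, which we do not revisit.

\section{Further discussion}\label{discussion}

The earlier proofs of Theorem~\ref{main} that we know follow one scheme. \citet{K18} merges two random cycles at a time until a single cycle is left, and \citet{K22} develops this into a general method. The shortest version uses the operator of \citet[Lemma 6]{K20}, which merges all the cycles in one step; see also \citet{GK23}. In each case one constructs a Markov operator on $\Sn$, checks that it preserves \eqref{h1}, and identifies its output as a uniform $n$-cycle. The limit law is then transferred twice, from $\pi_n$ to the uniform $n$-cycle and from there to $\sigma_n$.

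In the proof below, these steps are replaced by a comparison of two fixed permutations and an average. There is no operator to construct, no invariance to check, no law to identify and no intermediate limit theorem. From \citet{K18} we keep the plan of comparing with the uniform law, together with two elementary facts: a few modified values change $\ell$ and $G_k$ very little, and $\pi_n$ has few cycles.

Related ideas occur elsewhere. Lemma~\ref{almost} is the textbook proof that permutations of equal cycle type are conjugate, applied to unequal types. Approximate conjugacy for the Hamming distance is familiar in the theory of sofic groups \citep{ES05}. Conjugation of a fixed permutation by a uniform one is classical, and it underlies the geometric construction of \citet{D24}. In a work on word maps, \citet*{AST25} bound the Kantorovich--Rubinstein distance from the uniform law on a conjugacy class, and from the uniform law on $\Sn$, to the uniform law on $n$-cycles. Inequalities like that of Lemma~\ref{compare} can be drawn from their bounds or from Kammoun's coupling, so what we offer is the direct route to it.

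One more symmetry allows us to weaken \eqref{h2}. This complement is not used in the proofs of the theorems above. Let $N_j(\sigma)$ be the number of points lying in cycles of $\sigma$ of length at most $j$, and set
\[
w_j:=\frac1{j(j+1)},\qquad R(\sigma):=N_1(\sigma)+\sum_{j\geq1}w_j\sqrt{N_j(\sigma)}.
\]

\begin{proposition}\label{more}
If \eqref{h1} holds and $R(\sigma_n)/n^{1/6}\to0$ in probability, then \eqref{Ai} holds for $\lambda(\sigma_n)$ and for $\lambda'(\sigma_n)$. In particular \eqref{TW} holds.
\end{proposition}

The proof is in Subsection~\ref{proofmore}. Since $\sum_{j\geq r}w_j=1/r$, we have
\begin{equation}\label{layer}
\#(\sigma)=\sum_{j\geq1}w_jN_j(\sigma),
\end{equation}
and Jensen's inequality gives $R(\sigma)\leq N_1(\sigma)+\sqrt{\#(\sigma)}$. It is therefore enough to have, in probability, $o(n^{1/6})$ fixed points and $o(n^{1/3})$ cycles.

Proposition~\ref{more} contains the refinement of Theorems~\ref{main} and~\ref{airy} obtained by \citet{K22}. There the role of $R$ is played by $K:=\min_{1\leq i\leq n}(a_i+b_i\sqrt n/i)$, where $a_i$ counts the cycles of length at most $i$ and $b_i$ counts the others. We always have $R\leq 2K$. Indeed, if $b_i=0$, then $R\leq2\#(\sigma)=2a_i$. If $b_i\geq1$, then
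\[
R\leq N_1+\sum_{j\leq i}w_jN_j+\sqrt n\sum_{j>i}w_j\leq 2a_i+b_i\frac{\sqrt n}{i}.
\]
The improvement is strict: for $\lfloor n^{1/4}\rfloor$ cycles of length two and one long cycle, $R=O(n^{1/8})$ while $K\geq\lfloor n^{1/4}\rfloor$.

\section{Proof of results}
\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $d(\sigma,\tau):=|\{i:\sigma(i)\neq\tau(i)\}|$ be the Hamming distance. It is unchanged when $\sigma$ and $\tau$ are conjugated by the same permutation.

\begin{lemma}\label{almost}
For all $\sigma,\tau\in\Sn$, some conjugate $\tau'$ of $\tau$ satisfies $d(\sigma,\tau')\leq\#(\sigma)+\#(\tau)$.
\end{lemma}

\begin{proof}
Write $\sigma$ and $\tau$ in cycle notation, fixed points included, and let $x_1,\dots,x_n$ be the letters of $\sigma$ from left to right. Replace the letters of $\tau$ by $x_1,\dots,x_n$, in this order, keeping its parentheses. The result $\tau'$ is conjugate to $\tau$. Both $\sigma$ and $\tau'$ send $x_i$ to $x_{i+1}$, unless $x_i$ is the last letter of a cycle in one of them.
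\end{proof}

For instance, $\sigma=(3,1,6,8,2)(7,4,5)$ and $\tau=(1,2)(3,4,5,6,7,8)$ give $\tau'=(3,1)(6,8,2,7,4,5)$, which differs from $\sigma$ only at $1$, $2$ and $5$.

\begin{lemma}\label{compare}
Let $\sigma_n$ and $\tau_n$ satisfy \eqref{h1}, and let $m>0$. Let $A,B\subset\Sn$ be such that $B$ contains every permutation at distance at most $2m$ from an element of $A$. Then
\[
\PP(\sigma_n\in A)-\PP(\#(\sigma_n)>m)\leq\PP(\tau_n\in B)+\PP(\#(\tau_n)>m).
\]
\end{lemma}

\begin{proof}
Let $p_A(\sigma)$ be the proportion of $\rho\in\Sn$ such that $\rho\sigma\rho^{-1}\in A$. It depends only on the conjugacy class of $\sigma$. We claim that, for all $\sigma,\tau\in\Sn$,
\[
p_A(\sigma)-\mathbf{1}_{\#(\sigma)>m}\leq p_B(\tau)+\mathbf{1}_{\#(\tau)>m}.
\]
This is clear if one of the indicators equals $1$. Otherwise, by Lemma~\ref{almost}, we may assume $d(\sigma,\tau)\leq2m$, and then $\rho\sigma\rho^{-1}\in A$ implies $\rho\tau\rho^{-1}\in B$. Now take expectations: by \eqref{h1}, $\EE\,p_A(\sigma_n)=\PP(\sigma_n\in A)$ and $\EE\,p_B(\tau_n)=\PP(\tau_n\in B)$.
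\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the $n!/(j\,(n-j)!)$ possible cycles of length $j$ occurs in $\pi_n$ with probability $(n-j)!/n!$, so $\EE\,\#(\pi_n)=\sum_{j\leq n}1/j\leq1+\log n$. Thus $\pi_n$ satisfies \eqref{h2}, by Markov's inequality, as well as \eqref{h1}.

An increasing set of $\sigma$ becomes an increasing set of $\tau$ once we delete the positions where they disagree. Hence $|\ell(\sigma)-\ell(\tau)|\leq d(\sigma,\tau)$. Let $A_s:=\{\sigma\in\Sn:\ell(\sigma)\leq2\sqrt n+sn^{1/6}\}$ and fix $\varepsilon>0$. Lemma~\ref{compare} with $m=\varepsilon n^{1/6}$ gives both inequalities in
\begin{equation}\label{sandwich}
\PP(\pi_n\in A_{s-2\varepsilon})-o(1)\leq\PP(\sigma_n\in A_s)\leq\PP(\pi_n\in A_{s+2\varepsilon})+o(1).
\end{equation}
By Theorem~\ref{bdj}, the two bounds tend to $F_2(s-2\varepsilon)$ and $F_2(s+2\varepsilon)$, and we let $\varepsilon\to0$. The same lines apply to $\underline{\ell}$, because reading $\pi_n$ backwards shows that $\underline{\ell}(\pi_n)$ and $\ell(\pi_n)$ have the same law.
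\end{proof}

\subsection{Proof of the results on the Robinson--Schensted shape}\label{proofrs}

Only the sets $A$ and $B$ change. The deterministic estimates of this subsection are those of \citet{K18}, written for the Hamming distance, and we include their proofs. Deleting the positions of disagreement from a union of $k$ increasing sets, we get from Greene's theorem
\begin{equation}\label{lip}
|G_k(\sigma)-G_k(\tau)|\leq d(\sigma,\tau)\qquad\text{for all }k\geq0,
\end{equation}
with $G_0=0$.

\begin{proof}[Proof of Theorem \ref{airy}]
Since $\lambda_i=G_i-G_{i-1}$, we have $|\lambda_i(\sigma)-\lambda_i(\tau)|\leq2d(\sigma,\tau)$. So Lemma~\ref{compare} gives \eqref{sandwich} for the sets
\[
A_s:=\left\{\sigma\in\Sn:\ \forall i\leq k,\ \lambda_i(\sigma)\leq2\sqrt n+(s_i+2s)n^{1/6}\right\}.
\]
Take $s=0$, use \eqref{Ai} for $\pi_n$ and let $\varepsilon\to0$. For $\lambda'$, argue with decreasing sets. Reading $\pi_n$ backwards and applying Greene's theorem shows that $\lambda'(\pi_n)$ has the law of $\lambda(\pi_n)$.
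\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $\lambda=\lambda(\sigma)$ and $\mu=\lambda(\tau)$, and suppose that $h:=q_r(\mu)-q_r(\lambda)>0$. The extra boxes of $\mu$ on this diagonal are $(a+1,b+1),\dots,(a+h,b+h)$ for some $a,b\geq0$. Then $\lambda_i\leq b$ and $\mu_i\geq b+h$ for $a<i\leq a+h$, so \eqref{lip} yields
\[
h^2\leq\sum_{i=a+1}^{a+h}(\mu_i-\lambda_i)\leq2d(\sigma,\tau).
\]
By symmetry and interpolation, $\sup|L_\lambda-L_\mu|\leq2\sqrt{d(\sigma,\tau)}$, and therefore $|\Delta(\sigma)-\Delta(\tau)|\leq\sqrt{2d(\sigma,\tau)/n}$. Lemma~\ref{compare} with $m=\varepsilon^2n/16$ now gives
\[
\PP(\Delta(\sigma_n)\geq\varepsilon)\leq\PP(\Delta(\pi_n)\geq\varepsilon/2)+o(1)\xrightarrow[n\to\infty]{}0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{more}}\label{proofmore}

The bound \eqref{lip} counts every position of disagreement, although an optimal set misses most of them. The idea of exploiting the randomness of these positions comes from \citet{K22}. The splitting into three parts in the next lemma is due to \citet{D24}, and it is followed by the usual first moment bound. In this subsection, $\rho$ is uniform on $\Sn$ and $\sigma^\rho:=\rho\sigma\rho^{-1}$. We treat increasing sets and $\lambda$; the argument for decreasing sets and $\lambda'$ is identical.

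\begin{lemma}\label{root}
Let $\sigma\in\Sn$, and let $V\subset\{1,\dots,n\}$ contain no fixed point of $\sigma$. The largest increasing set of $\sigma^\rho$ contained in $\rho(V)$ has expected size at most $9\sqrt{|V|}$.
\end{lemma}

\begin{proof}
The graph on $V$ whose edges are the pairs $\{x,\sigma(x)\}\subset V$ has no loop and has degrees at most $2$. So $V$ splits into at most three nonempty sets $U$ with $\sigma(U)\cap U=\emptyset$. Fix one of them, and let $Z$ be the largest size of an increasing set of $\sigma^\rho$ in $\rho(U)$.

Let $S\subset U$ have size $r$. As $S$ and $\sigma(S)$ are disjoint, the relative orders of $(\rho(x))_{x\in S}$ and $(\rho(\sigma(x)))_{x\in S}$ are independent and uniform. Hence $\rho(S)$ is increasing for $\sigma^\rho$ with probability $1/r!$. For $r\geq4\sqrt{|U|}$, this gives
\[
\PP(Z\geq r)\leq\binom{|U|}{r}\frac1{r!}\leq\left(\frac{e^2|U|}{r^2}\right)^r\leq2^{-r}.
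\]
Thus $\EE Z\leq4\sqrt{|U|}+1\leq5\sqrt{|U|}$. The sum over the parts is at most $5\sqrt{3|V|}\leq9\sqrt{|V|}$.
\end{proof}

For each $\sigma\in\Sn$, fix a cycle notation, and let $c(\sigma)$ be the $n$-cycle obtained by erasing its inner parentheses.

\begin{lemma}\label{fine}
For all $\sigma\in\Sn$ and $k\geq1$, we have $\EE\,|G_k(\sigma^\rho)-G_k(c(\sigma)^\rho)|\leq18kR(\sigma)$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. The permutations $\sigma$ and $c:=c(\sigma)$ agree outside the set $X$ of last letters of the cycles of $\sigma$. For every $\tau\in\Sn$, fix a largest union $I(\tau)$ of $k$ increasing sets of $\tau$, and put $J_\tau:=\rho^{-1}(I(\tau^\rho))$. Deleting $\rho(X)$ from $I(\sigma^\rho)$ and from $I(c^\rho)$ shows that
\[
|G_k(\sigma^\rho)-G_k(c^\rho)|\leq|J_\sigma\cap X|+|J_c\cap X|.
\]
Replacing $\rho$ by $\rho\tau$, which is also uniform, leaves $\tau^\rho$ unchanged and turns $J_\tau$ into $\tau^{-1}(J_\tau)$. Hence $x\mapsto\PP(x\in J_\tau)$ is constant on each cycle of $\tau$.

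For $\tau=c$, Lemma~\ref{root} then gives
\[
\EE|J_c\cap X|=\frac{\#(\sigma)}{n}\,\EE|J_c|\leq9k\frac{\#(\sigma)}{\sqrt n}\leq9kR(\sigma),
\]
where the last step uses \eqref{layer} and $N_j(\sigma)\leq n$.

For $\tau=\sigma$, let $C(x)$ be the length of the cycle of $\sigma$ through $x$, and let $V_j:=\{x:C(x)\leq j\}$. The set $X$ has one point in each cycle, so
\[
\EE|J_\sigma\cap X|=\sum_{x=1}^n\frac{\PP(x\in J_\sigma)}{C(x)}=\sum_{j\geq1}w_j\,\EE|J_\sigma\cap V_j|.
\]
Lemma~\ref{root} applied to $V_j\setminus V_1$ gives $\EE|J_\sigma\cap V_j|\leq N_1(\sigma)+9k\sqrt{N_j(\sigma)}$. The last sum is therefore at most $9kR(\sigma)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{more}]
Take $\rho$ independent of $\sigma_n$. By \eqref{h1}, $\sigma_n^\rho$ has the law of $\sigma_n$. The permutation $c(\sigma_n)^\rho$ is conjugation invariant and has one cycle, so Theorem~\ref{airy} applies to it. By Lemma~\ref{fine} and Markov's inequality conditionally on $\sigma_n$, for all $i\geq1$ and $\varepsilon>0$,
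\[
\PP\left(|G_i(\sigma_n^\rho)-G_i(c(\sigma_n)^\rho)|>\varepsilon n^{1/6}\right)\leq\EE\min\left(1,\frac{18\,i\,R(\sigma_n)}{\varepsilon n^{1/6}}\right)\xrightarrow[n\to\infty]{}0.
\]
Since $\lambda_i=G_i-G_{i-1}$, Slutsky's lemma gives \eqref{Ai} for $\sigma_n$.
\end{proof}

\end{document}
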